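\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amsfonts}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Layered reconciliation and the low-loss key capacity of coherent states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laser pulses can carry a secret key through a line of any transmission $G$ \cite{Nature}, but the best rate they allow is unknown. It lies between the rates of direct and reverse reconciliation \cite{G05,NA05} and the repeaterless bound \cite{PLOB}. Here we show that both kinds of reconciliation can be run on the same pulses, by a receiver with a quantum memory. On a pure-loss line the resulting protocol beats the established coherent-state rates for every $G\ge3/5$, by 12\% at $G=0.65$. We also bound all protocols that send coherent states, with any modulation, any receiver and unlimited two-way discussion. At low loss the two results meet up to exponentially small terms. With $r=G/(1-G)$, the capacity is $\ln r+e^{-\Theta(r)}$ nats per pulse, and the constant in the exponent lies between $1/e$ and $1$. This fixes the capacity to all orders in the loss. The upper bound rests on an inequality for noisy amplifiers whose constants do not depend on the number of modes.
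\end{abstract}
\maketitle

Reverse reconciliation (RR) freed coherent-state quantum key distribution from the 3~dB loss limit of direct reconciliation (DR) \cite{Nature}. On a pure-loss line with strong modulation, the homodyne protocol of ref.~\cite{Nature} yields $R_{\rm hom}=-\frac12\ln(1-G)$ nats per pulse. First derived for individual attacks, this rate survives when Eve measures the lost light collectively \cite{G05,NA05}. Two better rates are known \cite{G05}. RR with heterodyne detection \cite{Weed}, and DR with a collective receiver, give respectively
\begin{equation}
R_{\rm het}=-\frac{\ln(1-G)}{G}-1,\qquad R_{\rm DR}=\ln r ,
\label{old}
\end{equation}
where $r=G/(1-G)$. The second is also the private capacity of the line without public discussion \cite{WPG}. To our knowledge, no higher rate has been established for coherent states.

With arbitrary sources the capacity is $-\ln(1-G)$ \cite{PGBL,PLOB}. Recent work has found its finite-energy form \cite{P26,FMLG} and shown that two-mode squeezed vacuum is an optimal source \cite{PBBS}. None of this tells us how much a laser can achieve. Ref.~\cite{G05} obtained $-\ln(1-G)$ as a formal RR rate for coherent states, but that expression uses Bob's unmeasured quantum system as the key variable, and no measurement attaining it was given.

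Here we improve both the lower and the upper bound on the coherent-state capacity $C(G)$. Write $g(s)=(s+1)\ln(s+1)-s\ln s$. A protocol with two layers of modulation gives
\begin{subequations}
\label{low}
\begin{eqnarray}
C&\ge&\ln r+g\Big(\frac{G^{-1/2}-1}{2}\Big)-\ln\frac e2 ,\label{lowa}\\
C&\ge&\ln r+\exp(-r-4\sqrt r-3).\label{lowb}
\end{eqnarray}
\end{subequations}
For every $3/5\le G<1$, the larger of these is strictly above $R_{\rm hom}$, $R_{\rm het}$ and $R_{\rm DR}$. Conversely, for each $0<\kappa<1/e$ and all sufficiently large $r$,
\begin{equation}
C\le\ln r-\ln\big(1-e^{-\kappa(r-1)}\big).
\label{up}
\end{equation}
For $\kappa=1/10$ this holds whenever $r\ge41$. Together, these bounds give
\begin{equation}
e^{-(1+o(1))r}\le C-\ln r\le e^{-(1/e-o(1))r}
\label{main}
\end{equation}
as $G\to1$. Public discussion therefore always adds to the direct rate, but at low loss it adds exponentially little.

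The setting is the usual one for key capacities, with a classical sender. Alice sends $n$ coherent states $|\alpha_i\rangle$, with no energy constraint. Each amplitude may depend on her private random data and on all earlier messages, so every mixture of coherent states is included. Bob receives $|\sqrt G\alpha_i\rangle$ and may apply any quantum operation. They exchange authenticated public messages, in any finite number of rounds, before, between and after the pulses. Eve stores all the states $|\sqrt{1-G}\,\alpha_i\rangle$ and the transcript, which takes countably many values. A rate is achievable if the final state tends in trace distance to a shared uniform key of that rate, independent of Eve. The capacity $C(G)$ is the supremum of achievable rates.

Our protocol has four steps. First, Alice sends $\alpha_i=U_i+\xi_i$. The outer layer $U^n$ is a codeword of a wiretap code and carries a key $K_1$. The inner layer $\xi^n$ consists of independent random amplitudes, which the code treats as noise. Second, Bob stores the pulses and decodes $U^n$ collectively. Since this measurement almost always succeeds, it hardly disturbs the light. Third, he displaces each pulse by $-\sqrt G\,U_i$ and measures what remains, obtaining $Y_i$. Fourth, RR and privacy amplification turn $Y^n$ into a second key $K_2$. The two keys are jointly secret, so their rates add (see Appendix~\ref{Methods}).

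Let $B_\xi$ and $E_\xi$ be the modes that Bob and Eve would receive from the inner layer alone, and let $S$ denote von Neumann entropy. With strong outer modulation the total rate is $\ln r+\Delta$, where
\begin{equation}
\Delta=S(E_\xi|Y)-\big[S(B_\xi)-I(\xi;Y)\big].
\label{Delta}
\end{equation}
The bracket is the information that Bob forgoes by measuring the inner layer pulse by pulse. The first term is what he gains by letting his own outcome define the key. Gaussian modulation of one quadrature with homodyne detection gives equation~(\ref{lowa}), evaluated in Table~\ref{rates}. Rare bright pulses with photon counting give equation~(\ref{lowb}) (see Appendix~\ref{Supp}).

Layered modulation for bosonic channels appears in ref.~\cite{GSE}, and combinations of wiretap coding with key distillation appear, for classical systems, in refs.~\cite{KDW,PER}. Sparse coherent pulses with photon counting were studied for key distribution in ref.~\cite{KWW}. Our contribution is to run DR and RR on the same light and to show that this beats each of them.

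\begin{table}[t]
\begin{tabular}{lccccc}
\hline
$G$~~~ & ~$R_{\rm hom}$~ & ~$R_{\rm het}$~ & ~$R_{\rm DR}$~ & ~Eq.~(\ref{lowa})~ & $-\ln(1-G)$\\
\hline
0.60 & 0.661 & 0.761 & 0.585 & 0.771 & 1.322\\
0.65 & 0.757 & 0.887 & 0.893 & 1.001 & 1.515\\
0.70 & 0.868 & 1.039 & 1.222 & 1.255 & 1.737\\
\hline
\end{tabular}
\caption{\textbf{Asymptotic key rates on a pure-loss line.} The entries are values of the closed formulas, converted to bits per pulse. The last column is the capacity for arbitrary sources.}
\label{rates}
\end{table}

For the upper bound, we let Eve imitate Bob. Let $\Lambda$ be the channel that attenuates each mode with transmission $1-x$ and then amplifies it, at the quantum limit, with gain $q=r/(1-x)$. It turns Eve's state $|\sqrt{1-G}\,\alpha\rangle$ into a thermal state centred on Bob's amplitude $\sqrt G\alpha$. This output contains Bob's exact state with weight $q^{-n}$, which suggests that the key cannot exceed $n\ln q$. The difficulty is that secrecy constrains only Eve's typical behaviour, so the same property is needed for all inputs close to hers.

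We prove that, for $x=e^{-\kappa(r-1)}$ with $\kappa$ and $r$ as in equation~(\ref{up}), there is a finite $m$ independent of $n$ such that
\begin{equation}
\Lambda(|h\rangle\langle h|)\ \ge\ q^{-n}\,|\langle0|h\rangle|^{2m}\,|0\rangle\langle0|
\label{key}
\end{equation}
for every unit vector $|h\rangle$ of $n$ modes. An exponentially small amount of added noise thus suffices. Inequality~(\ref{key}) implies $C\le\ln q$, which is equation~(\ref{up}). Smoothing a decoder with a little noise to obtain a converse is an idea of ref.~\cite{LHV}. The properties of holomorphic functions that we use are classical, and belong to the setting of refs.~\cite{Janson,Carlen}.

At $G=0.99$, earlier bounds confined $C$ to an interval of about $10^{-2}$ nats, and equation~(\ref{up}) narrows it to less than $6\times10^{-5}$. For all $r\ge41$ this bound lies below $-\ln(1-G)$, so there the formal rate of ref.~\cite{G05} is not achievable. As $G\to1$, nonclassical sources gain $-\ln G$ over lasers, up to an exponentially small error.

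Several questions remain. We have not improved the lower bound at high loss, and the exact exponent in equation~(\ref{main}) is open. The achievable rates are asymptotic, concern the pure-loss line, and need a collective decoder with a quantum memory. We have not analysed them with excess noise or channel estimation. The upper bound applies to any stronger adversary, since the beam splitter is one of her possible attacks.

\appendix

\section{Methods}
\label{Methods}

\subsection*{Gaussian averages of entire functions}

We identify the vector $e^{\lambda\cdot a^\dagger}|0\rangle$ with the function $e^{\lambda\cdot z}$ on $\mathbb C^n$. Then $\langle0|f\rangle=f(0)$ and $\|f\|^2=\E|f(z)|^2$. Here and below, $z$ and $z'$ are independent standard complex gaussian vectors. Put $\|f\|_c^2=\E|f(\sqrt c\,z)|^2$, so that $\|f\|_c\ge|f(0)|$.

Finite sums of exponentials are dense in Fock space. By continuity, it suffices to test inequality~(\ref{key}) on $f=\sum_jf_je^{\lambda_j\cdot z}$, with $h=\sum_lh_le^{\mu_l\cdot z}$ and $\|h\|=1$. For $c,x\ge0$ and real $b$, define
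\begin{eqnarray}
F(c,x,b)&=&\sum_{j,j',l,l'}f_j\bar f_{j'}\bar h_lh_{l'}\,
e^{c\lambda_j\cdot\bar\lambda_{j'}+x\bar\mu_l\cdot\mu_{l'}}\nonumber\\
&&\qquad\times\,e^{b(\lambda_j\cdot\bar\mu_l+\bar\lambda_{j'}\cdot\mu_{l'})}.
\label{F}
\end{eqnarray}

Write $|\mu)=e^{\mu\cdot a^\dagger}|0\rangle$. Attenuation maps $|\mu')(\mu|$ to $e^{x\bar\mu\cdot\mu'}|\sqrt{1-x}\,\mu')(\sqrt{1-x}\,\mu|$. The amplifier maps $|\nu')(\nu|$ to the operator whose matrix element between $(\lambda'|$ and $|\lambda)$ is
\[
q^{-n}\exp\big[(1-q^{-1})\bar\lambda'\cdot\lambda+q^{-1/2}(\bar\lambda'\cdot\nu'+\bar\nu\cdot\lambda)\big].
\]
Hence
\begin{equation}
\langle f|\Lambda(|h\rangle\langle h|)|f\rangle=q^{-n}F(c,x,b),
\label{kernel}
\end{equation}
with $c=1-1/q$ and $b^2=(1-x)/q$.

We use two elementary facts about a finite sum of exponentials $\Psi$ on $\mathbb C^{2n}$.

(i) Monomials are orthogonal, so $\E|\Psi(\sqrt s\,z,\sqrt t\,z')|^2=\sum_{i,j}\gamma_{ij}s^it^j$ with $\gamma_{ij}\ge0$. This average increases with $s$ and $t$. By H\"older's inequality, its logarithm is convex in $(\ln s,\ln t)$.

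(ii) Let the pairs $(u_i,v_i)$ be independent circular complex gaussians with a common $2\times2$ covariance $\Sigma$. Then $\E|\Psi(u,v)|^2$ increases with $\Sigma$ in the positive semidefinite order. Indeed, averaging $\Psi$ over additional circular noise leaves it unchanged, and Jensen's inequality applies.

The form $F$ has two representations, both checked by integrating the exponentials. For all $c,x\ge0$,
\begin{equation}
F(c,x,b)=\E|\psi(\sqrt c\,z,\sqrt x\,z')|^2,
\label{repA}
\end{equation}
where $\psi(z,z')=\sum_{j,l}f_j\bar h_l\,e^{b\lambda_j\cdot\bar\mu_l+\lambda_j\cdot z+\bar\mu_l\cdot z'}$. If moreover $cx\ge b^2$, then
\begin{equation}
F(c,x,b)=\E|f(u)h(v)|^2,\quad
\Sigma=\begin{pmatrix}c&b\\ b&x\end{pmatrix}.
\label{repB}
\end{equation}
Lower bounds follow easily from (\ref{repB}), but our channel lies outside its range. We use (\ref{repA}) to carry them there.

\subsection*{Inequality for the noisy amplifier}

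Set $y=1/(r-1)$, $x=e^{-\kappa/y}$ and $\ell=\ln(1/8y)$. We prove inequality~(\ref{key}) under the conditions
\begin{equation}
x<4y<\tfrac12,\qquad (1-ey)\Big(\frac\ell\kappa-2e\Big)>e(\ell+2).
\label{cond}
\end{equation}
For $\kappa<1/e$ they hold once $y$ is small enough.

They also hold for $\kappa=1/10$ and $y\le1/40$. In that case $x/y\le10/e<4$, $1-ey\ge0.932$ and $\ell\ge\ln5$. The quantity $0.932(10\ell-2e)-e(\ell+2)$ increases with $\ell$ and exceeds $0.1$ at $\ell=\ln5$.

In equation~(\ref{kernel}), $b^2/c=(1-x)/(q-1)\le y$. By (\ref{repA}) and fact (i), lowering $c$ to $b^2/y$ can only lower $F$. Rescaling the argument of $f$, which preserves $f(0)$, then brings the parameters to $(1,x,\sqrt y)$. So it is enough to show that
\begin{equation}
F_0:=F(1,x,\sqrt y)\ge|f(0)|^2|h(0)|^{2m}.
\label{goal}
\end{equation}
We may assume $f\ne0$.

Define $\tau=\ell/(\kappa/y-\ln2)$, so that $x^\tau2^{\tau-1}=4y$. By (\ref{cond}), $0<\tau<1$. Put
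\[
F_1=F(e^{\tau-1},4y,\sqrt y),\qquad F_2=F(e^{-1},\tfrac12,\sqrt y).
\]
The log-convexity in fact (i), applied to (\ref{repA}), gives
\begin{equation}
F_1\le F_0^{\tau}F_2^{1-\tau}.
\label{circles}
\end{equation}

We first bound $F_2$ from above. Let $c'=e^{-1}+2y$ and $D={\rm diag}(c',1)$. The matrix $\Sigma_2$ associated with $F_2$ is positive, because $y<1/(2e)$. The matrix $D-\Sigma_2$ has diagonal $(2y,\frac12)$ and off-diagonal entries $-\sqrt y$, so it is positive semidefinite. Equation~(\ref{repB}) and fact (ii) give
\begin{equation}
F_2\le\|f\|_{c'}^2\|h\|^2=\|f\|_{c'}^2.
\label{F2}
\end{equation}

We next bound $F_1$ from below by the same norm. Write its matrix as $D^{1/2}WD^{1/2}$, where
\[
W_{11}=\frac{e^\tau}{1+2ey},\quad W_{22}=4y,\quad W_{12}^2=\frac y{c'}\le ey.
\]
Since $\tau\ge y\ell/\kappa$, condition~(\ref{cond}) implies
\[
\ln W_{11}\ge y(\ell/\kappa-2e)>4y ,
\]
and therefore $W_{11}-W_{22}\ge1$. The eigenvalues $w_\pm$ of $W$ satisfy $(w_+-W_{11})(w_+-W_{22})=W_{12}^2$. It follows that
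\[
0\le w_+-W_{11}\le ey,\qquad w_-\ge(4-e)y>0 .
\]
The first basis vector has weight $(w_+-W_{11})/(w_+-w_-)\le ey$ on the eigenvalue $w_-$, and $\ln(1/w_-)\le\ell+2$. Thus, by (\ref{cond}),
\[
(\ln W)_{11}\ge(1-ey)\,y\Big(\frac\ell\kappa-2e\Big)-ey(\ell+2)>0 .
\]
The derivative of $(W^{-\sigma})_{11}$ at $\sigma=0$ is $-(\ln W)_{11}$. Hence there is a $\sigma\in(0,1)$, depending only on $y$ and $\kappa$, with $(W^{-\sigma})_{11}\le1$. Equivalently, $W^\sigma\ge{\rm diag}(1,0)$.

Let $\Phi(s)=\E|f(u)h(v)|^2$ for the covariance $D^{1/2}W^sD^{1/2}$. In the eigenbasis of $W$, fact (i) shows that $\ln\Phi$ is convex in $s$. We have $\Phi(0)=\|f\|_{c'}^2$ and $\Phi(1)=F_1$. At $s=\sigma$ the covariance dominates ${\rm diag}(c',0)$, so fact (ii) gives $\Phi(\sigma)\ge\|f\|_{c'}^2|h(0)|^2$. Consequently
\begin{equation}
F_1\ge\|f\|_{c'}^2\,|h(0)|^{2/\sigma}.
\label{F1}
\end{equation}
Inserting (\ref{F2}) and (\ref{F1}) into (\ref{circles}) yields $F_0\ge\|f\|_{c'}^2|h(0)|^{2/(\sigma\tau)}$. This proves (\ref{goal}), and hence (\ref{key}), with $m=1/(\sigma\tau)$.

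\subsection*{Bound on the key length}

Consider any protocol with $d$ key values and trace-distance error $\epsilon$. Let $A$ contain all of Alice's randomness, let $T$ be the transcript, and let $K$ be Bob's key. Alice's amplitudes $\alpha=\alpha(A,T)$ and her key are functions of $A$ and $T$. Denote Bob's and Eve's states by $|\beta\rangle=|\sqrt G\alpha\rangle$ and $|\varphi\rangle=|\sqrt{1-G}\,\alpha\rangle$.

We use Winter's continuity bound \cite{Win16}: at trace distance $\epsilon$, the conditional entropy of a $d$-dimensional system changes by at most $2\epsilon\ln d+2\ln2$. Together with Fano's inequality, it gives
\begin{equation}
(1-3\epsilon)\ln d\le S(K|ET)-H(K|AT)+3\ln2.
\label{fano}
\end{equation}

Composing Bob's instruments along a transcript $t$ defines operators $0\le M_{tk}\le1$ on the $n$ received modes, independent of $A$. Let $1_t(A)$ equal one if Alice's messages in $t$ are those she would send, and zero otherwise. Then
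\[
P(t,k|A)=1_t(A)\,Q_{tk},\qquad Q_{tk}=\langle\beta|M_{tk}|\beta\rangle .
\]
Put $M_t=\sum_kM_{tk}$ and $Q_t=\sum_kQ_{tk}$, so that $H(K|AT)=\E\ln(Q_T/Q_{TK})$.

Now imagine the same protocol with each pulse that Bob receives replaced by the output of $\Lambda$ on Eve's pulse. Each amplitude depends only on earlier messages, so this is a valid experiment. Its probabilities sum to one:
\begin{equation}
\sum_t1_t(A)\,\Tr\big[M_t\Lambda(|\varphi\rangle\langle\varphi|)\big]=1.
\label{norm}
\end{equation}

Choose numbers $\delta_t>0$ with $\sum_t\delta_t\le1$. On Eve's modes, define the bounded invertible operators
\[
X_{tk}=\Lambda^\dagger(M_{tk})+\delta_t/d,\qquad X_t=\textstyle\sum_kX_{tk}.
\]
For each $t$, compare the state of $KE$ with $\sum_k|k\rangle\langle k|\otimes X_{tk}$. Relative entropy cannot increase when $K$ is traced out. Rearranging and averaging over $t$ gives
\begin{equation}
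S(K|ET)\le\E\,\langle\varphi|\ln X_T-\ln X_{TK}|\varphi\rangle .
\label{dp}
\end{equation}
To justify this in infinite dimension, first compress the states and operators to bounded photon number, for fixed $t$. As the cutoff grows, the logarithms stay bounded and converge strongly, and the conditional entropy converges by the continuity bound above.

For the first term of (\ref{dp}), two uses of Jensen's inequality and equation~(\ref{norm}) give
\begin{equation}
\E\big[\langle\varphi|\ln X_T|\varphi\rangle-\ln Q_T\big]
\le\ln\E\frac{\langle\varphi|X_T|\varphi\rangle}{Q_T}\le\ln2.
\label{first}
\end{equation}

For the second term, fix $A$, $t$ and $k$ with $Q_{tk}>0$. Let $\Pi$ be the spectral projector of $X_{tk}$ on $[0,\lambda]$, and let $P_\lambda=\langle\varphi|\Pi|\varphi\rangle$. If $P_\lambda>0$, take $|h\rangle=\Pi|\varphi\rangle/\sqrt{P_\lambda}$, so that $|\langle\varphi|h\rangle|^2=P_\lambda$. The channel $\Lambda$ converts a displacement by $\sqrt{1-G}\,\alpha$ into one by $\sqrt G\alpha$. Inequality~(\ref{key}), displaced accordingly, therefore gives
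\[
\lambda\ge\langle h|X_{tk}|h\rangle\ge q^{-n}P_\lambda^{\,m}\,Q_{tk}.
\]
Thus, in the state $|\varphi\rangle$, the observable $\ln X_{tk}$ falls below $\ln(q^{-n}Q_{tk})-s$ with probability at most $e^{-s/m}$. Integrating over $s\ge0$,
\begin{equation}
\ln Q_{tk}-\langle\varphi|\ln X_{tk}|\varphi\rangle\le n\ln q+m.
\label{second}
\end{equation}

Equations (\ref{dp})--(\ref{second}) give $S(K|ET)-H(K|AT)\le n\ln q+m+\ln2$. With (\ref{fano}),
\[
(1-3\epsilon)\ln d\le n\ln q+m+4\ln2 .
\]
Letting $n\to\infty$ and $\epsilon\to0$ proves equation~(\ref{up}).

\subsection*{Secret key distillation}

First let $U$, $\xi$ and $Y$ take finitely many values, so that all transmitted states lie in finite-dimensional spaces. With $\chi$ the Holevo information, put
\begin{eqnarray*}
R_1&=&\chi(U;B)-\chi(U;E),\\
R_2&=&S(Y|E_\xi)-H(Y|\xi)=I(\xi;Y)-\chi(Y;E_\xi).
\end{eqnarray*}
Given $\xi$, Eve's state is independent of $Y$, so $R_2\ge0$. We show that $R_1+R_2$ is achievable. If $R_1\le0$, the outer layer is omitted and the argument below gives $R_2$, which suffices. If $R_2=0$, the fourth step is omitted.

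The private coding theorem \cite{Dev,CWY} supplies codes of any rate below $R_1$ with two properties. The uniform message $K_1$ becomes independent of Eve's modes in trace norm. Bob identifies the entire codeword, including its randomizing index, with average error $\epsilon_n\to0$.

Bob implements the decoder with the square roots of its measurement operators. Apply the gentle measurement lemma \cite{Win99} for each $(U^n,\xi^n)$ and average. The global state is then within $O(\sqrt{\epsilon_n})$ of an ideal one, in which Bob knows $U^n$ and his light is untouched. We may work with that state.

After Bob's displacement and measurement, the pairs $(\xi_i,Y_i)$ are independent and identically distributed, and independent of $(U^n,K_1)$. Eve holds $E_\xi^n$, displaced by $\sqrt{1-G}\,U^n$. For small $\delta>0$, Bob draws two independent two-universal hash functions with a public seed. He announces the first hash $T$ of $Y^n$, of length $n[H(Y|\xi)+\delta]$, and keeps the second, $K_2$, of length $n(R_2-2\delta)$. By Slepian--Wolf decoding, Alice recovers $Y^n$ from $T$ and $\xi^n$, and hence obtains $K_2$.

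The two hashes have total length $n[S(Y|E_\xi)-\delta]$. Privacy amplification for independent copies \cite{DW,Renner} makes a hash of this length asymptotically uniform and independent of $E_\xi^n$ and the seed. All these variables are independent of $(U^n,K_1)$. So $(T,K_2)$ is asymptotically uniform and independent of $K_1$, the seed and Eve's actual modes taken together. The announcement therefore reveals nothing about $K_1$, and $(K_1,K_2)$ is a secret key.

Gaussian modulation and homodyne outcomes are obtained as limits. Binning $Y$ ever more finely recovers $I(\xi;Y)$ and never raises $\chi(Y;E_\xi)$. For a fixed binning, approximate the modulations by finite ones with bounded mean energy. The states converge in trace norm, and all the entropies converge, by the continuity bounds of ref.~\cite{Win16}.

Finally, displacements preserve entropy, so
\[
R_1+R_2=S(B)-S(E)+\Delta ,
\]
with $\Delta$ as in equation~(\ref{Delta}). Take $U$ circular gaussian with $\E|U|^2=N$. Concavity of entropy, and its maximum at fixed energy, give
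\[
g(GN)\le S(B)\le g\big(G(N+\E|\xi|^2)\big).
\]
The same holds for $S(E)$ with $1-G$ in place of $G$. As $N\to\infty$, $S(B)-S(E)\to\ln r$. Hence $C\ge\ln r+\Delta$.

\section{Supplementary Information}
\label{Supp}

\subsection*{Homodyne inner layer}

Let the inner layer modulate one quadrature with a gaussian of variance $V_A$, in shot-noise units, and let Bob measure that quadrature. A one-mode gaussian state with covariance determinant $\nu^2$ has entropy $g((\nu-1)/2)$. For $B_\xi$ we have $\nu^2=1+GV_A$, while $I(\xi;Y)=\ln\nu$. So $S(B_\xi)-I(\xi;Y)\to\ln(e/2)$ as $V_A\to\infty$.

Given $Y$, the modulation has variance $V_A/(1+GV_A)$. Eve's conditional state therefore has determinant
\[
1+\frac{(1-G)V_A}{1+GV_A}\ \longrightarrow\ \frac1G .
\]
Equation~(\ref{Delta}) tends to $\Delta_{\rm h}=g((G^{-1/2}-1)/2)-\ln(e/2)$, which proves (\ref{lowa}).

\subsection*{Photon-counting inner layer}

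Let $\xi=a$ with probability $p$ and $\xi=0$ otherwise, where $Ga^2=\sqrt r$. Let $Y$ record whether Bob detects any photon. The squared overlaps of the two states are $u=e^{-\sqrt r}$ for Bob and $v=e^{-1/\sqrt r}$ for Eve.

On the span of Bob's two states, his measurement is a rank-one projective measurement, so $S(B_\xi)\le H(Y)$. With $H_2$ the binary entropy,
\[
S(B_\xi)-I(\xi;Y)\le pH_2(u)\le pu(\sqrt r+1).
\]

No photon is detected with probability $P_0=1-p+pu$. In that case $\xi=a$ has probability $p'=pu/P_0\le p$, and Eve's state has determinant $\zeta=p'(1-p')(1-v)\le p$. Its smaller eigenvalue is at least $\zeta$, so its entropy is at least $\zeta\ln(1/p)$. Using $1-v\ge1/(\sqrt r+1)$, we find
\[
\Delta\ge pu\Big[\frac{(1-p)\ln(1/p)}{\sqrt r+1}-(\sqrt r+1)\Big].
\]
Choose $\ln(1/p)=(\sqrt r+1)(\sqrt r+2)+1$. Since $p\ln(1/p)\le1$, the bracket is at least one. Thus $\Delta\ge pu=\exp(-r-4\sqrt r-3)$, which proves (\ref{lowb}).

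\subsection*{Comparison with the earlier rates}

Comparing power series in $G$ shows that $R_{\rm het}\ge R_{\rm hom}$. Also $R_{\rm het}=\ln r+\Delta_{\rm het}$, with $\Delta_{\rm het}=g(1/r)-1$.

For $r\ge2$ we have $\Delta_{\rm het}\le g(1/2)-1<0$. The best earlier rate is then $\ln r$, which equation~(\ref{lowb}) exceeds.

For $3/2\le r\le2$, the term $\Delta_{\rm h}$ decreases with $r$ and exceeds $0.05$ at $r=2$, so (\ref{lowa}) exceeds $\ln r$. At $r=3/2$ we have $\Delta_{\rm h}>0.129$ and $\Delta_{\rm het}<0.122$. On this interval, the derivatives with respect to $1/r$ are
\[
\Delta_{\rm h}'=\tfrac12\sqrt G\,{\rm artanh}\sqrt G<0.5,\qquad
\Delta_{\rm het}'=\ln(1+r)>0.9 .
\]
Hence $\Delta_{\rm h}-\Delta_{\rm het}$ increases with $r$ and stays positive, so (\ref{lowa}) also exceeds $R_{\rm het}$. The two ranges together cover all $3/5\le G<1$.

\end{document}
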